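# Attraction enhances the superflow imprinted on a fermionic ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phase imprinting of an attractive Fermi gas on a one-dimensional ring without the mean-field approximation. Bogoliubov–de Gennes (BdG) simulations have indicated that stronger attraction reduces the imprinted current. We find the opposite trend in the many-body dynamics of the same Hamiltonian. At infinite attraction, a pulse of height $U$ and duration $\tau$ transfers exactly half the angular momentum that an ideal gas receives from a pulse of height $4U$ and duration $\tau/2$, whereas the BdG result vanishes. For long pulses with a sharp edge on a large ring, we obtain the angular momentum and the mean winding number in closed form. Both exceed their ideal-gas values at every $U$, by a factor that approaches 16 at small $U$. At arbitrary coupling and large $U$, we reduce the problem to the force on a hard wall, and find that the angular momentum increases strictly with the attraction for both short and long pulses. The long-pulse loss is set by the pressure, which falls with attraction in the exact theory but diverges in BdG theory.

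## I. Introduction

Persistent currents in atomic rings are a direct probe of superfluid coherence [1]. In Fermi gases they have been prepared by stirring [2] and by phase imprinting [3], in which a sawtooth light shift acts for a fixed time [4]. The ramp of the sawtooth accelerates the gas, while its steep edge pushes in the opposite direction. The net transfer of angular momentum therefore depends on the many-body response at the edge.

Currents in imprinted fermionic rings have been modeled with the Gross–Pitaevskii equation [3,5] and with density-functional theory [6]. Chen, Yi, and Wu [7] followed the pulse itself by solving the BdG equations on a one-dimensional ring. They concluded that stronger attraction stiffens the density, and so lowers both the angular momentum and the winding number. Repulsion has a similar effect on mean-field bosons [8]. Exact treatments have addressed hard-core bosons after an instantaneous imprint [9,10]. Meanwhile, the Bethe ansatz [11] shows that attraction makes a one-dimensional Fermi gas more compressible [12], and mean-field theory is known to miss its strong-coupling equation of state [13]. This calls for a treatment of the pulse beyond mean field.

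In this work, we give such a treatment for the balanced gas of Ref. [7]. First, we map the dynamics at infinite attraction onto that of an ideal gas, for any pulse and ring size. Second, we solve both limits on a large ring, and show that the paired gas acquires the larger current. Third, for large pulse heights we obtain the interaction dependence at every coupling, and show that it is monotonic for short and for long pulses. The first two results are exact. The third is the leading term of an asymptotic expansion, and its long-pulse form also uses the standard hydrodynamic assumption of local relaxation. We then trace the BdG trend to the mean-field pressure.

## II. Model

We consider $N_p$ atoms of each spin on a ring of circumference $\ell=2\pi R$, with $N_p$ odd. In units $\hbar=2M=1$,

$$
H=-\sum_j\partial_j^2-g\sum_{i\in\uparrow,\,j\in\downarrow}\delta(x_i-x_j)+\sum_jV(x_j). \tag{1}
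$$

The density is $n=2N_p/\ell$, and $E_F=k_F^2$ with $k_F=\pi n/2$. We write $c=g/2>0$, so that the two-body binding energy is $E_B=-c^2/2$. Up to a shift of origin, the imprinting potential is that of Ref. [7],

$$
V(x)=\begin{cases}Ux/w, & 0<x<w,\\ U(\ell-x)/(\ell-w), & w<x<\ell,\end{cases} \tag{2}
$$

where $w$ is the width of the edge. The gas starts in the ground state with $V=0$, and $V$ acts for $0<t<\tau$.

The interaction conserves momentum. The final angular momentum per pair therefore follows from the torque [7],

$$
l=-\frac1{\pi n}\int_0^\tau dt\int dx\,V'(x)\,n(x,t). \tag{3}
$$

On a large ring, meaning $\ell\to\infty$ at fixed $n,g,U,w,\tau$, the mean density on the ramp remains $n$, and

$$
l=\frac{U\tau}{\pi}-\frac1{\pi n}\int_0^\tau F(t)\,dt,\qquad F(t)=\int_0^wV'(x)\,n(x,t)\,dx. \tag{4}
$$

The first term is the ideal imprint, and $F$ is the opposing force of the edge. We define the efficiency $\eta=\pi l/(U\tau)$. Subscripts $0$ and $\infty$ denote $g=0$ and $g\to\infty$.

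## III. Superflow generation in the solvable limits

At infinite attraction the atoms form impenetrable dimers [12], whose density evolves like that of free fermions [14]. A dimer has twice the atomic mass and feels twice the potential, so its Hamiltonian is $\frac12(-\partial^2+4V)$. It follows that (see Appendix A)

$$
l_\infty(U,\tau)=\tfrac12\,l_0(4U,\tau/2),\qquad \eta_\infty(U,\tau)=\eta_0(4U,\tau/2). \tag{5}
$$

This holds for every $U$, $\tau$, $w>0$, and odd $N_p$.

We now take a large ring and a sharp edge, $w\to0$, and compare the two limits in three regimes (see Appendix B).

For long pulses, $\tau\to\infty$ at any $u=U/E_F$, we find

$$
\eta_0=1-\nu(u),\qquad \eta_\infty=1-\nu(4u), \tag{6}
$$

where

$$
\nu(u)=\frac{4}{15u^2}\begin{cases}6-(3-2u)(1+u)^{3/2}-(3+2u)(1-u)^{3/2}, & u\le1,\\ 3+5u-2u^{5/2}-(3-2u)(1+u)^{3/2}, & u\ge1.\end{cases} \tag{7}
$$

The function $\nu$ is strictly decreasing, so $\eta_\infty>\eta_0$ at every pulse height. For small $u$, $\eta_0\simeq5u^2/48$, and pairing raises the transfer sixteenfold. For large $u$, $\nu\simeq4/(3u)$, and pairing reduces the loss fourfold. The efficiency rises from $0.15$ to $0.75$ at $U=E_F$, and from $0.89$ to $0.97$ at $U=10E_F$.

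For short pulses, $E_F\tau\to0$ at any pulse area $\Phi=U\tau$,

$$
\eta_0=1-\mathcal M(\Phi/2),\qquad \eta_\infty=1-\mathcal M(\Phi),\qquad \mathcal M(x)=\frac1x\int_0^xJ_0^2(s)\,ds, \tag{8}
$$

with $J_0$ the Bessel function. Since $\mathcal M$ is strictly decreasing, again $\eta_\infty>\eta_0$.

For high pulses, $U\to\infty$ at any $\tau$,

$$
l_\infty-l_0=\frac{\ln\Phi}{\pi^2}+O\big(\sqrt{\ln\Phi}\big), \tag{9}
$$

which is also positive.

We next turn to the quantized part of the current. Without a mean-field order parameter, its natural measure is the winding number of Luttinger-liquid theory [15],

$$
\hat J=\tfrac12\sum_a\operatorname{sgn}k_a. \tag{10}
$$

The sum runs over the momenta of the atoms at $g=0$, and over those of the fermionized dimers at $g=\infty$. This operator has a discrete spectrum and is conserved after the pulse. On a slightly displaced Fermi sea, it equals the angular momentum per pair. For long pulses (see Appendix C),

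$$
\frac{\pi\langle\hat J\rangle_0}{U\tau}\to\zeta(u),\qquad \frac{\pi\langle\hat J\rangle_\infty}{U\tau}\to\zeta(4u),\qquad \zeta(u)=\int_0^1\mathcal R(s+1/u)\,ds. \tag{11}
$$

Here $\mathcal R(E/U)$ is the reflection probability of the step: $\mathcal R(y)=1$ for $y\le1$, and $\mathcal R(y)=(\sqrt y-\sqrt{y-1})^4$ for $y>1$. Because $\mathcal R$ decreases strictly for $y>1$, $\zeta$ is strictly increasing. The paired gas thus also acquires the larger mean winding number at every $U$. For small $u$, $\zeta\simeq u^2/16$, which gives the same factor of 16.

## IV. Impact of interaction strength

We now allow an arbitrary coupling on a large ring, and let $U\to\infty$ at fixed $g$, $\tau$, and $w\sqrt U$. The edge then reflects slow atoms from both sides, including those that arrive from the top. Matching the many-body wave function across the edge gives (see Appendix D)

$$
F(t)\simeq2\chi F_w(t;g),\qquad t\gg1/U, \tag{12}
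$$

up to terms that oscillate at frequency $U$. Here $F_w$ is the force on one face of a hard wall inserted into the gas at $t=0$. The positive constant $\chi$ depends only on $w\sqrt U$, and equals 1 for a sharp edge.

The wall force is fixed by ground-state properties in two regimes (see Appendix E),

$$
F_w(t;g)\simeq\begin{cases}\dfrac{n}{\pi t}+f(g), & t\to0,\\[2mm] p(g), & t\to\infty,\end{cases}
\qquad f=e_{\rm kin}+\frac{8\ln2}{\pi^2}\,e_{\rm int}. \tag{13}
$$

Here $e_{\rm kin}$ and $e_{\rm int}$ are the kinetic and interaction energy densities, and $p=2e_{\rm kin}+e_{\rm int}$ is the pressure [16]. The long-time value is understood as a time average.

Neither the $1/t$ term nor the initial transient at $t\lesssim1/U$ depends on $g$. The gain due to attraction therefore has a finite limit as $U\to\infty$,

$$
l(g)-l(0)\simeq\frac{2\chi\tau}{\pi n}\begin{cases}f(0)-f(g), & \text{short pulses},\\ p(0)-p(g), & \text{long pulses}.\end{cases} \tag{14}
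$$

Short means $E_F\tau\ll1$ and $|E_B|\tau\ll1$.

Both lines of Eq. (14) increase strictly with $g$, over the whole range $0<g<\infty$. For the second line, Appendix F proves that $p$ decreases strictly, from $p_0=\frac23nE_F$ to $p_0/4$. For the first, we write

$$
f=\frac p2+\left(\frac{8\ln2}{\pi^2}-\frac12\right)e_{\rm int}. \tag{15}
$$

The bracket is about $0.062$, and hence positive. Moreover, $e_{\rm int}=g\,\partial e/\partial g$ decreases with $g$, because the ground-state energy density $e$ is concave and decreasing in $g$.

Once the pulse is long enough for the transient to be negligible, the efficiency takes the simple form

$$
\eta\simeq1-\frac{2\chi\,p(g)}{nU}. \tag{16}
$$

With $\chi=1$, the values $p_0$ and $p_0/4$ give losses of $4/(3u)$ and $1/(3u)$. These agree with the large-$u$ limits of Eq. (6), which was derived independently and without a relaxation assumption.

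Equation (16) also accounts for the mean-field trend. The matching at the edge involves only single-particle motion, so it applies to BdG theory with the corresponding pressure. At strong coupling (see Appendix G),

$$
p_{\rm BdG}\simeq\tfrac38gn^2,\qquad\text{whereas}\qquad p\simeq\frac{p_0}{4}\left(1-\frac ng\right)^{-3}. \tag{17}
$$

The second expression is the Bethe-ansatz expansion [12]. The BdG gas thus becomes rigid as $g$ grows, while the exact gas softens. For $g\to\infty$ at a fixed pulse and ring size, BdG theory gives $l=O(1/g)$ and no phase slip, in contrast to the finite transfer in Eq. (5).

The suppression of superflow by repulsion in a Bose gas [8] fits the same picture, since repulsion does raise the pressure.

## V. Conclusions

We have derived the interaction dependence of phase imprinting in a one-dimensional Fermi ring from the many-body Hamiltonian. In every regime solved here, attraction enhances the imprinted current. The suppression at strong attraction found in Ref. [7] is a property of the BdG equation of state. For high, long pulses, the loss of angular momentum measures the pressure of the gas.

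We have not shown monotonicity in $g$ for every finite $U$ and $\tau$, and we have obtained the winding number only in the two solvable limits. Our results also do not apply directly to rings with transverse motion, such as those of Ref. [3]. It would be interesting to extend Eq. (16) to polarized gases and to wider rings.

## Appendix

The appendices derive, in order, the dimer mapping, the ideal-gas response, the winding rate, the reduction to a hard wall, the wall force, the monotonicity of the pressure, and the strong-coupling limit of BdG theory.

### A. Dynamics at infinite attraction

We use the following Bethe-ansatz results [11,12,18]. The fully paired eigenstates have quasimomenta $\lambda_a\pm ic/2$ and energy $\sum_a(2\lambda_a^2-c^2/2)$, where

$$
2\lambda_a\ell=2\pi I_a+2\sum_b\arctan\frac{\lambda_a-\lambda_b}{c}, \tag{A1}
$$

up to corrections exponentially small in $c\ell$. The $I_a$ are distinct integers, and the ground state has $|I_a|\le(N_p-1)/2$. As $c\to\infty$, each such state approaches $S\xi_I$ in norm. Here $\xi_I$ is the hard-core boson eigenstate with momenta $2\pi I_a/\ell$. The map $S$ replaces each boson by a singlet of size $1/c$ and antisymmetrizes, and it becomes isometric in this limit.

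Let $H_0$ be Eq. (1) with $V=0$ and the binding energy subtracted. Let $H_d$ be the hard-core Hamiltonian with kinetic energy $-\frac12\partial^2$ per dimer. For every dimer state $\xi$, and every bounded piecewise continuous function $v$,

$$
\big\|e^{-iH_0t}S\xi-Se^{-iH_dt}\xi\big\|\to0,\qquad
\Big\|\sum_jv(x_j)S\xi-S\sum_a2v(X_a)\xi\Big\|\to0, \tag{A2}
$$

where the $X_a$ are the dimer positions. The first limit holds on the complete set $\xi_I$, and extends to all $\xi$ because the operators are uniformly bounded. The second holds because the pair size vanishes.

Now expand the evolution in powers of $V$. The $m$th Dyson term is bounded by $(2N_pU\tau)^m/m!$, independently of $c$, and it converges by Eq. (A2). The full state therefore converges to $S\xi(t)$, where $\xi(t)$ evolves under $H_d+\sum_a2V(X_a)$. Taking $v=V'$ shows that the torque converges as well.

For odd $N_p$, the Bose–Fermi mapping [14] turns the dimers into periodic free fermions with Hamiltonian $\frac12(-\partial^2+4V)$. The atomic densities then obey $n_\infty(x,t;U)=n_0(x,t/2;4U)$. Substitution in Eq. (3) gives Eq. (5).

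### B. Ideal gas at a sharp edge

On a large ring with $w\to0$, the potential near the edge is a step, equal to $0$ for $x<0$ and $U$ for $x>0$. Let $a_k(t)$ be the value at $x=0$ of the orbital that starts as $e^{ikx}$. Equation (4) becomes

$$
1-\eta_0=\frac1\tau\int_0^\tau dt\int_{-k_F}^{k_F}\frac{dk}{2k_F}|a_k(t)|^2. \tag{B1}
$$

For $\operatorname{Im}z>0$, define $\kappa_-=\sqrt{-z}$ and $\kappa_+=\sqrt{U-z}$, with positive real parts. The Green's function between $0$ and $x\gtrless0$ is $e^{-\kappa_\pm|x|}/(\kappa_-+\kappa_+)$. Integrating it against $e^{ikx}$ gives

$$
\hat a_k(z)\equiv i\int_0^\infty e^{izt}a_k(t)\,dt=\frac1{(\kappa_-+ik)(\kappa_+-ik)}. \tag{B2}
$$

In particular, $a_0(t)=e^{-iUt/2}J_0(Ut/2)$. This is the Fourier transform of Lévy's arcsine law; see Ref. [19] for the related step propagator.

#### 1. Long pulses

Set $z=E+i\epsilon$. For $k>0$, Plancherel's theorem gives

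$$
2\epsilon\int_0^\infty e^{-2\epsilon t}|a_k|^2dt=\int dE\,\frac{\epsilon/\pi}{(E-k^2)^2+\epsilon^2}\,\frac{|\kappa_--ik|^2}{|\kappa_+-ik|^2}. \tag{B3}
$$

Since $\operatorname{Im}\kappa_+<0$, the last factor is at most $2+2U/(|z-U|+k^2)$. For $k^2\ge U/2$, this is at most 6. For $k^2<U/2$, it is large only near $E=U$, where the Lorentzian is $O(\epsilon)$ and the contribution is $O(\epsilon\ln\epsilon^{-1})$.

The integral is thus uniformly bounded, and as $\epsilon\to0$ it tends to the last factor evaluated at $E=k^2$. For $k<0$ the roles of $\kappa_\pm$ are exchanged, and the Lorentzian sits at $E=U+k^2$. The limits are the intensities of the stationary scattering states, as expected from Ref. [20].

The integrand of Eq. (B1) is nonnegative, so Karamata's Tauberian theorem [21] converts the exponential time average into the ordinary one. With $k$ in units of $k_F$,

$$
\nu(u)=2\int_0^1dk\left[\frac{k^2}{|k+\sqrt{k^2-u}|^2}+\frac{k^2}{(k+\sqrt{k^2+u})^2}\right]. \tag{B4}
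$$

Rationalizing the denominators and integrating gives Eq. (7).

For $u\ge1$, the first term of the integrand is $k^2/u$, and both terms decrease with $u$. For $u\le1$, the expression after the brace in Eq. (7) vanishes at $u=0$, together with its first derivative. Its second derivative is $\frac{15}4[h(u)+h(-u)]$, where $h(u)=2\sqrt{1+u}-1/\sqrt{1+u}$. Hence

$$
\nu(u)=\int_0^1(1-s)\,[h(su)+h(-su)]\,ds. \tag{B5}
$$

This decreases strictly, because $h$ is strictly concave.

#### 2. Short pulses and high pulses

Take $\operatorname{Im}z=1/\tau$, and let $C$ denote constants that depend only on an upper bound for $E_F\tau$. Each $\kappa_\pm$ satisfies $|\kappa|^2\ge1/\tau$ and $\operatorname{Re}\kappa\ge1/(2\tau|\kappa|)$. For $|k|\le k_F$, this implies $|k|\le C|\kappa|$ and $|\kappa\pm ik|\ge|\kappa|/C$. Equation (B2) then gives

$$
|\hat a_k-\hat a_0|^2\le Ck^2\frac{|z|+|z-U|}{|z|^2|z-U|^2}\le\frac{4Ck^2}{U}\left(\frac1{|z|^2}+\frac1{|z-U|^2}\right). \tag{B6}
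$$

By Plancherel's theorem, $U\int_0^\tau|a_k-a_0|^2dt\le CE_F\tau$. The triangle inequality in Eq. (B1) now yields

$$
\sqrt{\Phi(1-\eta_0)}=\sqrt{\Phi\,\mathcal M(\Phi/2)}+O\big(\sqrt{E_F\tau}\big), \tag{B7}
$$

uniformly in $\Phi$. Together with Eq. (5), this gives Eq. (8). It also gives Eq. (9), because $x\mathcal M(x)=\pi^{-1}\ln x+O(1)$ at large $x$.

Finally, $\mathcal M'(x)<0$ is equivalent to $xJ_0^2(x)<\int_0^xJ_0^2$. For $x\le1$, this holds because $J_0^2$ is decreasing. For $x>1$, we use $xJ_0^2(x)\le2/\pi$ [22] and $\int_0^1J_0^2\ge\int_0^1(1-s^2/4)^2ds>0.84$.

### C. Rate of change of the winding number

We apply Landauer counting to one species of free fermions. The ramp increases every momentum at the rate $U/\ell$. On a large ring the orbitals near $k=0$ remain filled, so the ramp carries $U/2\pi$ particles per unit time from negative to positive momentum. Each of them raises $\hat J$ by one.

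At the edge, transmission preserves the sign of the momentum. A reflection on the low side lowers $\hat J$ by one, and a reflection on the high side raises it by one. In the stationary state of Appendix B, the incident flux is $dE/2\pi$. The incident energies are $0<E<E_F$ on the low side and $U<E<U+E_F$ on the high side. Therefore

$$
2\pi\frac{d\langle\hat J\rangle}{dt}=U-\int_0^{E_F}\mathcal R\,dE+\int_U^{U+E_F}\mathcal R\,dE=\int_{E_F}^{E_F+U}\mathcal R\,dE, \tag{C1}
$$

where we used $\mathcal R=1$ for $E<U$. Two atomic species give the rate $U\zeta(u)/\pi$. The dimers form one species, with step height $2U$ and Fermi energy $E_F/2$, and give $U\zeta(4u)/\pi$.

### D. Reduction to a hard wall

Let $q=\sqrt U$. The small parameter is $\max(k_F,c,t^{-1/2})/q$. Write $\Psi=\sum_me^{-imUt}\Psi_m$, where $m$ counts the atoms on the high side and $\Psi_m$ varies slowly in time.

Suppose atom 1 is within a few $1/q$ of the edge. Its kinetic and potential terms are then $O(U)$, and dominate the other terms in the equation for $\Psi_m$. Configurations with two atoms in this layer are of higher order. The dependence on $x_1$ thus obeys

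$$
-\varphi''+V\varphi=E\varphi, \tag{D1}
$$

with $E=0$ for an atom from the low side and $E=U$ for an atom from the high side.

The solution $\varphi_-$ with $E=0$ decays for $x>w$, and equals $x-b_-$ for $x<0$. The solution $\varphi_+$ with $E=U$ is an outgoing wave $Ae^{-iqx}$ for $x<0$, and equals $x-b_+$ for $x>w$. Both $b_\pm$ are $O(1/q)$. To leading order, $\Psi_m$ therefore vanishes at the edge from either side, and evolves as if a hard wall had been inserted. Inside the layer, matching gives

$$
\Psi_m\simeq\varphi_\pm(x_1)\,\partial_1\Psi_m\big|_{x_1=0^\pm}. \tag{D2}
$$

The squared derivative, integrated over the other atoms and summed over atoms and $m$, is the wall force $F_w$. By reflection symmetry, it is the same on both faces. The outgoing flux is $2q|A|^2F_w=O(1/q)$, so the escaping atoms do not affect $\Psi_m$ at leading order. They do contribute to the force, since each carries momentum $q$.

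To find the force, let $Q=|\varphi'|^2+(E-V)|\varphi|^2$. Equation (D1) gives $Q'=-V'|\varphi|^2$, so that

$$
\int V'|\varphi_-|^2dx=1,\qquad \int V'|\varphi_+|^2dx=2\chi-1,\qquad \chi\equiv q^2|A|^2. \tag{D3}
$$

For a given configuration of the other atoms, the $\varphi_-$ and $\varphi_+$ terms belong to consecutive values of $m$. Their cross term oscillates at frequency $U$, and drops out of the time integral. Adding the two diagonal terms gives Eq. (12). For a sharp edge, continuity of $\varphi_+'$ gives $q|A|=1$, and hence $\chi=1$.

During the initial interval $t\lesssim1/U$, atoms move over distances of order $1/q$. Only the local density enters at leading order, so this part of the impulse is independent of $g$.

### E. Force on a suddenly inserted wall

#### 1. Short times

Consider the half-line $x>0$. The wall force is $\sum_\sigma\langle\partial_x\psi_\sigma^\dagger\,\partial_x\psi_\sigma\rangle$ at $x=0$. Free evolution for a time $T$ maps a wave function $\psi$ to the wall derivative $\int_0^\infty K(x,T)\psi(x)\,dx$, where

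$$
K(x,T)=\frac{x\,e^{ix^2/4T}}{2\sqrt\pi\,(iT)^{3/2}}. \tag{E1}
$$

Duhamel's formula splits the force exactly into $F_w=F_1+F_2$, with

$$
F_1=\int\frac{dk}{2\pi}\,n_k|m_k(t)|^2,\qquad m_k(t)=\int_0^\infty K(x,t)e^{ikx}dx, \tag{E2}
$$

$$
F_2=-2g\operatorname{Im}\sum_\sigma\int_0^tds\int dx\,dx'\,K^*(x',T)K(x,T)\,\big\langle\psi_\sigma^\dagger(x')\psi_{\bar\sigma}^\dagger(x)\psi_{\bar\sigma}(x)\psi_\sigma(x)\big\rangle_s. \tag{E3}
$$

Here $T=t-s$, and $n_k$ is the ground-state momentum distribution summed over spin.

Expanding in $k$ gives

$$
m_k=(i\pi t)^{-1/2}+ik-2k^2(it/\pi)^{1/2}+\cdots .
$$

The part of $|m_k|^2$ that is even in $k$ is $1/(\pi t)+k^2+O(k^4t)$. For all $k$, it differs from $1/(\pi t)$ by at most a constant times $k^2$. Since $n_k\sim k^{-4}$ at large $k$ [16], we obtain

$$
F_1=\frac n{\pi t}+e_{\rm kin}+O(\sqrt t). \tag{E4}
$$

The integrals in $F_2$ are dominated by $x,x'\sim\sqrt t$. On this scale the initial two-body density matrix is a constant, $g_2=-e_{\rm int}/g$, and it evolves freely. Both statements have relative corrections of order $k_F\sqrt t$ and $c\sqrt t$.

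A constant wave function evolves at the wall into $\phi(x,s)=\operatorname{erf}(\alpha x)$, with $\alpha=(4is)^{-1/2}$. The correlator in Eq. (E3) is therefore $g_2\,\phi^*(x')|\phi(x)|^2\phi(x)$. The $x'$ integral gives $(-i\pi t)^{-1/2}$, so

$$
F_2\simeq4e_{\rm int}\operatorname{Im}\left[(-i\pi t)^{-1/2}\int_0^t\mathcal I\,ds\right],\qquad \mathcal I=\int_0^\infty K(x,T)\,|\phi|^2\phi\,dx. \tag{E5}
$$

To evaluate $\mathcal I$, we integrate by parts, note that $\phi^*=\operatorname{erf}(i\alpha x)$, and use

$$
\int_0^\infty e^{-\beta x^2}\operatorname{erf}(ax)\operatorname{erf}(bx)\,dx=\frac1{\sqrt{\pi\beta}}\arctan\frac{ab}{\sqrt{\beta(\beta+a^2+b^2)}}. \tag{E6}
$$

With $y=T/s$, the result is

$$
\mathcal I=\frac{2i}{\pi\sqrt{i\pi T}}\sqrt{\frac y{1+y}}\;\mathcal B(y),\qquad
\mathcal B(y)=\ln(1+2y)+\sqrt{\frac{1+y}{1-y}}\arcsin y. \tag{E7}
$$

For $y>1$, convergence of the Gaussian integrals selects $y\to y-i0$. The real part of the second term of $\mathcal B$ is then $-\sqrt{(y+1)/(y-1)}\operatorname{arcosh}y$. Changing variables from $s$ to $y$,

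$$
F_2\simeq\frac{8e_{\rm int}}{\pi^2}\int_0^\infty\frac{\operatorname{Re}\mathcal B(y)}{(1+y)^2}\,dy=\frac{8e_{\rm int}}{\pi^2}\,(2\ln2+\ln2-2\ln2). \tag{E8}
$$

The three terms come from the logarithm, from the second term at $y<1$, and from the second term at $y>1$. The last two are elementary after setting $y=\cos\theta$ and $y=\cosh\theta$, respectively. Equations (E4) and (E8) give the first line of Eq. (13).

#### 2. Long times

Here we assume that the gas relaxes locally, as described by generalized hydrodynamics [17]. A hard wall preserves integrability, and reflects each rapidity $\lambda$ into $-\lambda$. Its insertion is a local perturbation, so the incoming quasiparticles retain the bulk distribution on the hydrodynamic scale.

That distribution is even in $\lambda$, so the outgoing quasiparticles have it too. The uniform ground state thus solves the hydrodynamic equations with this boundary condition. By momentum conservation, the mean force on the wall equals the momentum flux of that state, which is $p$.

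At $g=0$ the assumption can be checked directly. As $t\to\infty$, $|m_k|^2$ tends to $4k^2$ for incoming waves and to zero for outgoing ones. Equation (E2) then gives $F_w\to2e_{\rm kin}=p_0$.

### F. Monotonicity of the pressure

Let $\mathcal A$ denote convolution with $c/[\pi(c^2+\lambda^2)]$, restricted to $[-B,B]$. The ground state is described by [11,18]

$$
(1+\mathcal A)Z=1,\qquad n=\frac2\pi\int_{-B}^BZ\,d\lambda,\qquad (1+\mathcal A)\varepsilon=2\lambda^2-2\mu-\frac{c^2}2, \tag{F1}
$$

with $\varepsilon(\pm B)=0$. Set $z=Z(B)$ and $Y=(1+\mathcal A)^{-1}\lambda$.

We first recall the standard relation between the dressed charge $z$ and the compressibility [15,23]. Differentiating the first equation with respect to $B$ and pairing it with $Z$ gives $dn/dB=4z^2/\pi$. Differentiating it with respect to $\lambda$ and pairing it with $Y$ gives $zY(B)=\pi n/4$. Since $\varepsilon'=4Y$, the condition $\varepsilon(B)=0$ gives $d\mu/dB=2Y(B)/z$. Hence $\partial\mu/\partial n=\pi^2n/(8z^4)$, and

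$$
p=\frac{\pi^2}8\int_0^n\frac{n'^2\,dn'}{z^4(n'/c)}. \tag{F2}
$$

Both $z$ and $n/c$ depend only on $B/c$, and $n/c$ increases with $B/c$. It therefore suffices to show that $z$ decreases with $B$ at fixed $c$.

Following the method of Yang and Yang [24], we extend $Z$ to the real line using Eq. (F1), and invert the convolution there. This gives

$$
Z(\lambda)=\frac12+\int_{|\lambda'|>B}G(\lambda-\lambda')Z(\lambda')\,d\lambda',\qquad \hat G(\omega)=\frac1{1+e^{c|\omega|}}. \tag{F3}
$$

The transform $\hat G$ is strictly convex and decreasing for $\omega>0$, so $G>0$. Also $\int G=\frac12$, so the iteration of Eq. (F3) converges. Placing the origin at $\lambda=B$, we obtain

$$
z=\frac12+\frac12\sum_{m\ge1}\int_{D^m}G(\lambda_1)G(\lambda_1-\lambda_2)\cdots G(\lambda_{m-1}-\lambda_m)\,d^m\lambda, \tag{F4}
$$

where $D=(-\infty,-2B)\cup(0,\infty)$. The integrands are positive, and $D$ shrinks as $B$ grows. Thus $z$ decreases strictly with $B/c$, and by Eq. (F2), $p$ decreases strictly with $c$ at fixed $n$. As $c\to\infty$, $z\to1$ and $p\to\pi^2n^3/24=p_0/4$.

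### G. BdG theory at strong coupling

With $\xi_k=k^2-\mu$ and $E_k=(\xi_k^2+\Delta^2)^{1/2}$, the gap and number equations are

$$
\frac1g=\int\frac{dk}{4\pi E_k},\qquad n=\int\frac{dk}{2\pi}\left(1-\frac{\xi_k}{E_k}\right). \tag{G1}
$$

At strong coupling, set $\mu=-b^2$ and expand in $\Delta/b^2$. Then $n\simeq\Delta^2/(8b^3)$ and $1/g\simeq1/(4b)-3\Delta^2/(64b^5)$. It follows that $\mu\simeq-g^2/16+3gn/4$, and $p_{\rm BdG}=\int n\,d\mu\simeq3gn^2/8$.

In the same limit, the BdG equations reduce to a Gross–Pitaevskii equation for a dimer field $\Psi_d$ [25], with $n(x,t)=2|\Psi_d|^2$. Let $\delta n=n(x,t)-n$. Energy conservation during the pulse gives

$$
\tfrac12\|\partial_x\Psi_d\|^2+\tfrac38g\|\delta n\|^2=-\int V\,\delta n\,dx\le\|V\|\,\|\delta n\|, \tag{G2}
$$

where the norms are in $L^2$ on the ring. Hence $\|\delta n\|\le8\|V\|/(3g)$, and Eq. (3) gives $l=O(1/g)$.

Equation (G2) also gives $\|\partial_x\Psi_d\|^2\le4\|V\|^2/(3g)$. A node of $\Psi_d$ would require $\|\partial_x\Psi_d\|^2\ge n/(2\ell)$, by the Cauchy–Schwarz inequality. For sufficiently large $g$, no node can form, and the BdG winding number remains zero.
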